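\documentclass[11pt, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand*\dif{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\T}{\mathsf T}
\newcommand{\eps}{\varepsilon}

\title[The Liouville type theorem for $2\times 2$ systems]
{A Short Proof of the Liouville Type Theorem for $2\times 2$ Systems of Conservation Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
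Ancona, Marconi and Talamini proved that a bounded solution of a genuinely nonlinear $2\times 2$ system which is defined on the whole plane and conserves every entropy is constant. We give a short, self-contained proof, in which three smooth entropies and one test function replace the kinetic formulation and the Lagrangian representation. The argument is local and yields a stronger statement: on any open set, solutions that conserve every entropy are locally Lipschitz, and their gradient is at most a constant divided by the distance to the boundary.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the system of two conservation laws
\begin{equation}\label{eq:system}
\partial_t \bu + \partial_x f(\bu) = 0 \quad \text{in $\mathscr D'(\Omega)$}, \qquad \bu : \Omega \to \mc U,
\end{equation}
on an open set $\Omega \subset \R^2$. The set of states $\mc U \subset \R^2$ is bounded, and $Df$ has real eigenvalues $\lambda_1 < \lambda_2$ on it. A classical solution satisfies the additional law
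\begin{equation}\label{eq:isen}
\partial_t \eta(\bu) + \partial_x q(\bu) = 0 \quad \text{in $\mathscr D'(\Omega)$}
\end{equation}
whenever $(\eta, q)$ is an \emph{entropy pair}, that is, $\nabla q = \nabla \eta \, Df$. For a weak solution these laws may fail, as they do across a shock.

Bounded solutions for which they all hold arise when an entropy solution is blown up at a point where little entropy is produced. Their rigidity is therefore one of the few sources of information on the solutions given by compensated compactness \cite{Tar79, DiP83}. The basic result is the Liouville type theorem of Ancona, Marconi and Talamini \cite{AMT25}: for a genuinely nonlinear system and $\Omega = \R^2$, such solutions are constant. Our aim is to prove it by elementary means.

\subsection{Related literature}
For smooth solutions the theorem goes back to Lax \cite{Lax64}: a weighted derivative of each Riemann invariant solves a Riccati equation along characteristics, and blows up in one of the two time directions unless it vanishes. For the role of Liouville type theorems in the structure theory of $\mathbf L^\infty$ solutions we refer to \cite{DOW03, CT11}. In \cite{AMT25} the theorem is used to show that solutions with finite entropy production have vanishing mean oscillation outside a set of dimension at most one.

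The proof in \cite{AMT25} starts from a kinetic formulation built on the discontinuous entropies of Perthame and Tzavaras \cite{PT00}. Near the extreme values of a Riemann invariant, the kinetic densities are decomposed into curves by the superposition principle \cite{Amb08}. A trace lemma from \cite{Mar22} is then used to prove that curves of the two families do not cross, and that the mass enclosed by two of them decreases at a fixed rate. Talamini developed this method to obtain strong continuity in time \cite{Tal25}, and later a Liouville type theorem in a half-plane and strong traces on Lipschitz curves \cite{Tal26}. In \cite{Tal26} the curves are obtained as level sets of Lipschitz potentials, without the superposition principle. We are not aware of an earlier proof that does without the curves.

\subsection{Contributions of the present paper}
We keep the setting of \cite{AMT25}: the flux is smooth, and the Riemann invariants $(w,z)$ map $\mc U$ onto a rectangle $\mc W = [\ul w, \bar w] \times [\ul z, \bar z]$ (see Section \ref{sec:prelim}). Genuine nonlinearity means that
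\begin{equation}\label{eq:gnl}
\partial_w \lambda_1 \geq \bar c, \qquad \partial_z \lambda_2 \geq \bar c \qquad \text{in $\mc W$, for some $\bar c > 0$}.
\end{equation}

\begin{defi}
A weak solution $\bu : \Omega \to \mc U$ of \eqref{eq:system} is \emph{isentropic} if \eqref{eq:isen} holds for every smooth entropy pair.
\end{defi}

Since only smooth pairs are tested, every solution covered by the theorem of \cite{AMT25} is isentropic in this sense.

\begin{thm}[of Liouville type, \cite{AMT25}]\label{thm:liouville}
Under assumption \eqref{eq:gnl}, every isentropic solution $\bu : \R^2 \to \mc U$ is almost everywhere equal to a constant.
\end{thm}

As in \cite{AMT25}, there is no smallness assumption, no convex entropy is required, and the ranges of $\lambda_1$ and $\lambda_2$ may overlap. Our proof goes through an interior gradient bound, so it also gives the following result, which to our knowledge is new.

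\begin{thm}\label{thm:lip}
Assume \eqref{eq:gnl} and let $\Omega \subsetneq \R^2$ be open. A weak solution $\bu : \Omega \to \mc U$ is isentropic if and only if it has a locally Lipschitz representative. In that case
\begin{equation}\label{eq:lip}
|\nabla_{t,x} \bu(t,x)| \leq \frac{C}{\operatorname{dist}((t,x), \partial \Omega)} \qquad \text{for a.e. $(t,x) \in \Omega$},
\end{equation}
where $C$ depends only on the system.
\end{thm}

A centered rarefaction wave in $\{t>0\}$ shows that the rate in \eqref{eq:lip} is sharp.

The proof has three ingredients, each with a precedent.
\begin{itemize}
\item[-] We use entropies that vanish on one side of a line $\{w = \xi\}$ and travel with speed close to $\lambda_1$. They combine the exponential entropies of Lax \cite{Lax71} with the one-sided entropies of Serre \cite{Ser86}; see also \cite[Chapter 9]{Ser00} and \cite{PT00}.
\item[-] We multiply two such entropies, evaluated at different points $x$ and $y$, and integrate over $\{x<y\}$. This is a weighted form of the interaction identity of Varadhan, see \cite[Lemma 22.1]{Tar08}, which Golse and Perthame \cite{GP13} applied to the regularity of scalar conservation laws.
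\item[-] We measure the distance from $x$ to $y$ by the mass that a third entropy places between them. The idea that genuine nonlinearity makes such a mass decrease is due to \cite[Proposition 5.1]{AMT25}. We express the mass through a Lipschitz potential, an object also used in \cite{Tal26}.
\end{itemize}
The new step is to use this mass as the \emph{test function} in the interaction identity. No curve has to be selected, so the questions of traces and of crossing do not arise. All the ingredients are proved below, and no result of the papers just cited is assumed.

Section \ref{sec:prelim} fixes the notation. The entropies are constructed in Section \ref{sec:entropies}, and the interaction identity is derived in Section \ref{sec:tools}. Both theorems are proved in Section \ref{sec:liouville}.

\section{Preliminaries on Riemann Coordinates}\label{sec:prelim}

The Riemann invariants form a smooth diffeomorphism $\phi = (\phi_1, \phi_2) : \mc U \to \mc W$, where $\nabla \phi_i$ is a left eigenvector of $Df$ for $\lambda_i$. Smoothness and the inequality $\lambda_1 < \lambda_2$ are understood up to the boundary of $\mc W$. We regard functions of the state as functions of $(w,z) = \phi(\bu)$, and for a solution we write $w(t,x) = \phi_1(\bu(t,x))$ and $z(t,x) = \phi_2(\bu(t,x))$. A constant \emph{depends only on the system} if it is determined by $f$, $\phi$, $\mc W$ and $\bar c$.

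The coordinate fields $\partial_w$, $\partial_z$ are right eigenvectors of $Df$. Hence $(\eta, q)$ is an entropy pair exactly when $q_w = \lambda_1 \eta_w$ and $q_z = \lambda_2 \eta_z$. We make the invertible change of unknowns
\begin{equation}\label{eq:pdef}
p_i \doteq \lambda_i \eta - q \quad (i = 1,2), \qquad \eta = \frac{p_2 - p_1}{\lambda_2 - \lambda_1}, \qquad q = \lambda_1 \eta - p_1,
\end{equation}
after which the two equations read
\begin{equation}\label{eq:peq}
\partial_w p_1 = (\partial_w \lambda_1)\, \eta, \qquad \partial_z p_2 = (\partial_z \lambda_2) \, \eta.
\end{equation}

\section{Entropies}\label{sec:entropies}

\subsection{Entropies with a prescribed profile}
The next lemma is the classical solution of the Goursat problem for \eqref{eq:peq}, together with the one estimate that we need.

\begin{lemma}\label{lemma:goursat}
There are a smooth function $G > 0$ on $\mc W$ and a constant $M>0$, depending only on the system, with the following property. For every $\xi \in [\ul w, \bar w]$ and every smooth $\varrho : [\ul w, \bar w] \to [0, \infty)$ there is a smooth entropy pair $(\eta, q)$ such that
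\begin{equation}\label{eq:goursat}
|\eta - G \varrho(w)| + |\lambda_1 \eta - q| \leq M \Big| \int_\xi^w \varrho(s) \dif s \Big| \qquad \text{at every $(w,z) \in \mc W$}.
\end{equation}
\end{lemma}

\begin{proof}
We solve \eqref{eq:peq} with the data $p_1(\xi, z) = 0$ and $p_2(w, \ul z) = \varrho(w)$. Set
$$
\alpha \doteq \frac{\partial_w \lambda_1}{\lambda_2 - \lambda_1}, \qquad \beta \doteq \frac{\partial_z \lambda_2}{\lambda_2 - \lambda_1}, \qquad E(w,z) \doteq \exp \int_{\ul z}^z \beta(w,s) \dif s.
$$
The second equation is $\partial_z p_2 = \beta (p_2 - p_1)$. Together with its datum, it is equivalent to
$$
p_2 - p_1 = E \varrho - K_w [p_1(w, \cdot)], \qquad K_w[h](z) \doteq h(z) + E(w,z) \int_{\ul z}^z \frac{\beta(w,s)}{E(w,s)} h(s) \dif s.
$$
We take this as the definition of $p_2$. The first equation then becomes
$$
\frac{\dif}{\dif w} p_1 = \alpha \big( E \varrho - K_w[p_1] \big), \qquad p_1(\xi, \cdot) = 0.
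$$
For each $j \geq 0$ this is a linear ordinary differential equation in the Banach space $C^j([\ul z, \bar z])$, whose coefficients are bounded operators depending smoothly on $w$. It has a unique solution on $[\ul w, \bar w]$, the same for all $j$, so $p_1$ and $p_2$ are smooth on $\mc W$. Gronwall's lemma with $j = 0$ gives
$$
\|p_1(w, \cdot)\|_{C^0} \leq C \Big| \int_\xi^w \varrho(s) \dif s \Big|,
$$
with $C$ depending only on the system. Since $\eta = (E \varrho - K_w[p_1])/(\lambda_2 - \lambda_1)$, we obtain \eqref{eq:goursat} with $G \doteq E/(\lambda_2 - \lambda_1)$.
\end{proof}

\subsection{Three entropies}
We apply the lemma to three explicit profiles.

\begin{prop}\label{prop:entropies}
Assume \eqref{eq:gnl}, and let $\xi \in [\ul w, \bar w]$.
\begin{enumerate}
\item There is a smooth entropy pair $(\eta, q)$ such that, with $p \doteq \lambda_1 \eta - q$,
$$
1 \leq \eta \leq C_0, \qquad p(\xi, \cdot) = 0, \qquad \partial_w p \geq \bar c,
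$$
where $C_0$ depends only on the system.
\item For every $\eps > 0$ and each choice of sign there is a smooth entropy pair $(\eta^\pm, q^\pm)$ such that $\eta^\pm > 0$ where $\pm(w - \xi) > 0$, $\eta^\pm = q^\pm = 0$ elsewhere, and
$$
|q^\pm - \lambda_1 \eta^\pm| \leq \eps \, \eta^\pm.
$$
\end{enumerate}
\end{prop}

\begin{proof}
Let $k_0 \doteq 2M / \min G$. Suppose that $k \geq k_0$ and that $\varrho \geq 0$ satisfies
\begin{equation}\label{eq:growth}
\Big| \int_\xi^w \varrho(s) \dif s \Big| \leq \frac{\varrho(w)}{k} \qquad \forall \; w \in [\ul w, \bar w].
\end{equation}
Then \eqref{eq:goursat} gives
\begin{equation}\label{eq:compare}
\tfrac12 G \varrho \leq \eta \leq \tfrac32 G \varrho, \qquad |q - \lambda_1 \eta| \leq \frac{k_0}{k} \, \eta.
\end{equation}

For (1) take $\varrho(w) = \cosh (k_0 (w - \xi))$, which satisfies \eqref{eq:growth} with $k = k_0$, and multiply the resulting pair by $2/\min G$. The bounds on $\eta$ follow from \eqref{eq:compare} and $1 \leq \varrho \leq \cosh(k_0(\bar w - \ul w))$. Moreover $p(\xi, \cdot) = 0$ by \eqref{eq:goursat}, and $\partial_w p = (\partial_w \lambda_1) \eta \geq \bar c$ by \eqref{eq:peq}.

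For (2) take $\varrho(w) = e^{\pm k w} \theta(\pm(w - \xi))$, where $\theta$ is smooth, nondecreasing, zero on $(-\infty, 0]$ and positive on $(0, \infty)$. The monotonicity of $\theta$ gives \eqref{eq:growth}, and \eqref{eq:compare} proves the claim once $k \geq \max\{k_0, k_0/\eps\}$.
\end{proof}

\section{An Eulerian Tool}\label{sec:tools}

If two conserved densities never occupy the same point, their tensor product has no flux through the diagonal. This fact takes the place of the Lagrangian tools of \cite[Section 4]{AMT25}.

\begin{lemma}\label{lemma:interaction}
Let $I$ be an open interval and let $A^\pm, B^\pm \in \mathbf L^\infty(I^2)$ satisfy $\partial_t A^\pm + \partial_x B^\pm = 0$ in $\mathscr D'(I^2)$. Assume that at almost every point one of the pairs $(A^+, B^+)$, $(A^-, B^-)$ vanishes. Define
$$
X(t,x,y) \doteq \big( A^+(t,x) A^-(t,y), \; B^+(t,x) A^-(t,y), \; A^+(t,x) B^-(t,y) \big).
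$$
Then, for every Lipschitz function $\varphi$ with compact support in $I^3$,
$$
\int_{\{x<y\}} X \cdot \nabla_{t,x,y} \varphi = \int_{\{x>y\}} X \cdot \nabla_{t,x,y} \varphi = 0.
$$
\end{lemma}

\begin{proof}
For any smooth solutions of the two equations the field $X$ is divergence free, and the divergence theorem gives
\begin{equation}\label{eq:varadhan}
\int_{\{x<y\}} X \cdot \nabla \varphi = - \int_{\{x>y\}} X \cdot \nabla \varphi = \int_{I^2} \varphi(t,x,x) \, (B^+ A^- - A^+ B^-)(t,x) \dif x \dif t.
\end{equation}
Choose an open interval $J \Subset I$ with $\operatorname{supp} \varphi \subset J^3$. The mollifications of $A^\pm, B^\pm$ in $(t,x)$ solve the equations in $J^2$, are uniformly bounded, and converge almost everywhere in $J^2$. By dominated convergence, \eqref{eq:varadhan} holds for $A^\pm, B^\pm$ themselves. For these functions the last integrand is zero almost everywhere.
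\end{proof}

\section{Liouville Type Theorem and Lipschitz Regularity}\label{sec:liouville}

Both theorems are rescaled forms of one estimate.

\begin{prop}\label{prop:key}
Assume \eqref{eq:gnl}. Every isentropic solution in $(-2,2)^2$ satisfies
$$
\|\nabla_{t,x} \bu\|_{\mathbf L^\infty((-1,1)^2)} \leq C_1,
$$
where the gradient is distributional and $C_1$ depends only on the system.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:liouville}]
For every $R>0$ the function $\bu(Rt, Rx)$ is an isentropic solution. By Proposition \ref{prop:key}, $|\nabla_{t,x} \bu| \leq C_1/R$ almost everywhere in $(-R,R)^2$. Letting $R \to \infty$ we find $\nabla_{t,x} \bu = 0$.
\end{proof}

The following picture motivates the proof of the proposition. Let a point $x$ where $w > b$ move with the velocity of $\eta^+$, and a point $y$ where $w < a < b$ with the velocity of $\eta^-$. The two points cannot meet. Yet the signed distance $\Phi = \int_x^y \eta(\bu)$ decreases at a rate at least of order $b-a$. If $|\Phi|$ were much smaller than $b - a$, it would therefore vanish in the near future or in the near past. The test function \eqref{eq:test} turns this picture into a proof.

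\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $I \doteq (-2,2)$. Fix $\zeta \in C^1_c(I^3)$ with $\zeta = 1$ on $(-1,1)^3$, and set
$$
L \doteq \big(1 + \max_{\mc W} |\lambda_1|\big) \, \max_{I^3} \big( |\zeta_t| + |\zeta_x| + |\zeta_y| \big).
$$
Given $a < b$ in $[\ul w, \bar w]$, put
$$
\delta \doteq \bar c \, (b-a), \qquad \eps \doteq \min \Big\{ 1, \frac{\delta}{4 C_0} \Big\}, \qquad S \doteq \big\{ (t,x,y) \in I^3 \; \big| \; w(t,x) > b, \; w(t,y) < a \big\}.
$$

\medskip
\noindent {\bf 1.} Let $(\eta^+, q^+)$ and $(\eta^-, q^-)$ be given by Proposition \ref{prop:entropies}(2), with $\xi = b$ and $\xi = a$ respectively. On $S$ define
$$
m \doteq \eta^+(\bu(t,x)) \, \eta^-(\bu(t,y)) > 0, \qquad \T \doteq \partial_t + \frac{q^+}{\eta^+}(\bu(t,x)) \, \partial_x + \frac{q^-}{\eta^-}(\bu(t,y)) \, \partial_y.
$$
The two velocities in $\T$ differ from $\lambda_1(\bu(t,x))$ and $\lambda_1(\bu(t,y))$ by at most $\eps \leq 1$. In particular $|\T \zeta| \leq L$.

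Since $\bu$ is isentropic and $a<b$, Lemma \ref{lemma:interaction} applies to $(A^\pm, B^\pm) = (\eta^\pm(\bu), q^\pm(\bu))$. The field $X$ vanishes outside $S$, and $X \cdot \nabla \varphi = m \, \T \varphi$ on $S$. Therefore
\begin{equation}\label{eq:identity}
\int_{S \cap \{x<y\}} m \, \T \varphi = \int_{S \cap \{x>y\}} m \, \T \varphi = 0
\end{equation}
for every Lipschitz $\varphi$ with compact support in $I^3$.

\medskip
\noindent {\bf 2.} Let $(\eta, q)$ and $p$ be given by Proposition \ref{prop:entropies}(1) with $\xi = a$, so that
\begin{equation}\label{eq:psign}
p \leq 0 \quad \text{where $w < a$}, \qquad p \geq \delta \quad \text{where $w > b$}.
\end{equation}
By \eqref{eq:isen} there is a Lipschitz function $V$ on the square $I^2$ with $V_x = \eta(\bu)$ and $V_t = -q(\bu)$. Set
$$
\Phi(t,x,y) \doteq V(t,y) - V(t,x).
$$
Because $1 \leq \eta \leq C_0$, the function $\Phi$ has the sign of $y-x$, and $|\Phi| \leq C_0 |x-y|$. Almost everywhere in $S$ we have
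\begin{equation}\label{eq:decay}
\begin{aligned}
\T \Phi & = \Big( \frac{q^-}{\eta^-} \, \eta - q \Big)(\bu(t,y)) - \Big( \frac{q^+}{\eta^+} \, \eta - q \Big)(\bu(t,x)) \\
& \leq p(\bu(t,y)) - p(\bu(t,x)) + 2 \eps C_0 \leq - \frac{\delta}{2}.
\end{aligned}
\end{equation}

\medskip
\noindent {\bf 3.} In \eqref{eq:identity} we choose
\begin{equation}\label{eq:test}
\varphi \doteq \max \Big\{ \frac{\delta}{4L} \, \zeta - |\Phi|, \; 0 \Big\}.
\end{equation}
This function is Lipschitz, it vanishes outside the support of $\zeta$, and $\nabla \varphi = 0$ almost everywhere on $\{\varphi = 0\}$. From \eqref{eq:decay} and $|\T \zeta| \leq L$ we get, almost everywhere in $S \cap \{\varphi > 0\}$,
$$
\T \varphi = \frac{\delta}{4L} \T \zeta - \T \Phi \geq \frac{\delta}{4} \quad \text{if $x<y$}, \qquad \T \varphi = \frac{\delta}{4L} \T \zeta + \T \Phi \leq - \frac{\delta}{4} \quad \text{if $x>y$}.
$$
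As $m > 0$ on $S$, the identities \eqref{eq:identity} force $S \cap \{\varphi > 0\}$ to have measure zero. Hence
\begin{equation}\label{eq:separation}
\frac{\bar c \, (b-a)}{4L} \leq |\Phi(t,x,y)| \leq C_0 |x-y| \qquad \text{for a.e. $(t,x,y) \in S \cap (-1,1)^3$}.
\end{equation}

\medskip
\noindent {\bf 4.} The constants $L$ and $C_0$ do not depend on $a$, $b$. Using \eqref{eq:separation} for all rational $a<b$ in $[\ul w, \bar w]$, and then exchanging $x$ and $y$, we obtain
$$
|w(t,x) - w(t,y)| \leq \frac{4 L C_0}{\bar c} \, |x-y| \qquad \text{for a.e. $(t,x,y) \in (-1,1)^3$}.
$$
A bound of the same form holds for $z$. Indeed, $\bu(t,-x)$ is an isentropic solution of the system with flux $-f$, which has eigenvalues $-\lambda_2 < -\lambda_1$ and satisfies \eqref{eq:gnl} in the Riemann coordinates $(-z,-w)$. Now $\bu$ and $f(\bu)$ are Lipschitz functions of $(w,z)$, so their difference quotients in $x$ are bounded. Thus $\partial_x \bu$ and $\partial_t \bu = -\partial_x f(\bu)$ are bounded in $(-1,1)^2$ by a constant depending only on the system.
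\end{proof}

\subsection{Lipschitz regularity in an open set}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
A locally Lipschitz solution is isentropic by the chain rule. Conversely, let $\bu$ be isentropic, let $P \in \Omega$, and put $R \doteq \operatorname{dist}(P, \partial \Omega)/3$. The square $P + (-2R,2R)^2$ lies in $\Omega$. After a translation and a dilation, Proposition \ref{prop:key} gives $|\nabla_{t,x} \bu| \leq C_1/R$ almost everywhere in $P + (-R,R)^2$. Every point of this smaller square is within distance $5R$ of $\partial \Omega$, so \eqref{eq:lip} holds with $C = 5 C_1$.
\end{proof}

\begin{remark}
The shape of $\mc W$ is immaterial. Let $\mc W$ be any compact set on which \eqref{eq:gnl} holds, and near which the system is smooth, strictly hyperbolic and parametrized by $(w,z)$. Extend $\lambda_1$ and $\log(\lambda_2 - \lambda_1)$ smoothly from a neighborhood of $\mc W$ to a rectangle. Section \ref{sec:entropies} involves only the linear equations \eqref{eq:pdef}, \eqref{eq:peq}, so it applies to the extension, except for the inequality $\partial_w p \geq \bar c$.

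To replace that inequality, choose $d>0$ such that $\partial_w \lambda_1 \geq \bar c/2$ within distance $d$ of $\mc W$, and use the profile $\varrho(w) = \cosh(k(w-\xi))$ with $k \geq k_0$. The points $s$ with $|s-w|>d$ contribute at most the fraction $e^{-kd}$ of $\int_\xi^w \varrho(s) \dif s$. Since $p = \int_\xi^w (\eta\, \partial_w \lambda_1)(s,z) \dif s$, it follows from \eqref{eq:compare} that, for a large $k$ independent of $\xi$, we have $p/(w - \xi) \geq c > 0$ on $\mc W \setminus \{w = \xi\}$. This gives \eqref{eq:psign} with $c$ in place of $\bar c$, and the rest of the proof is unchanged.
\end{remark}

\end{document}
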